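\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\mH}{\mathrm H}
\newcommand{\Ric}{\mathrm{Ric}_{\mathcal H}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\symH}{\nabla^{\mathrm{sym}}\mathrm H}

\title{Bochner's formulas for horizontal Laplacians\\ from a variation of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bochner formulas of Baudoin and Yang for the
horizontal Laplacian of a foliated Riemannian manifold. As in their theorem, the
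metric need not be bundle-like and the leaves need not be minimal or totally
geodesic. We write the horizontal Laplacian as a sum of second derivatives along
curves, and we move these curves by parallel transport. Both formulas then follow
from the equality of mixed partial derivatives in two real variables. The
curvature, torsion and mean curvature terms appear together, as derivatives of the
variation fields. We also recover the generalized curvature dimension inequality,
with explicit constants and any dimension parameter larger than the horizontal rank.
\end{abstract}

\section{Introduction}

The Bakry--\'Emery calculus of a diffusion operator starts from a Bochner formula.
For the horizontal Laplacian of a foliation one needs two such formulas, one for
each component of the gradient. Baudoin and Yang \cite[Theorem 3.1]{BY} obtained
them for an arbitrary foliation of a Riemannian manifold, and deduced a generalized
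curvature dimension inequality \cite[Theorem 3.10]{BY}. The aim of this note is to
give a simpler proof of these results in their full generality.

\subsection{Geometric setting}

A foliation of a Riemannian manifold $(M,g)$ gives an orthogonal splitting
$TM=\Ho\oplus\V$, in which $\V$ is the tangent bundle of the leaves. Let $n$ be the
rank of $\Ho$ and $\mH$ the mean curvature vector of the leaves. The horizontal
Laplacian is $\Delta_\Ho f=\operatorname{div}(\nabla_\Ho f)$. The quantities to be
computed are
\[
\Gamma_2^\E(f)=\frac12\Delta_\Ho|\nabla_\E f|^2
-\langle\nabla_\E f,\nabla_\E\Delta_\Ho f\rangle,\qquad \E\in\{\Ho,\V\},
\]
where $\nabla_\E f$ is the projection of the gradient onto $\E$. The answer is
expressed through Hladky's connection $\nabla$, a metric connection that preserves
the splitting and in general has torsion.

\subsection{Bochner's identities and their earlier proofs}

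Formulas for $\Gamma_2^\Ho$ and $\Gamma_2^\V$ were found in \cite{BG} for manifolds
with transverse symmetries and in \cite{BW} for contact manifolds; see \cite{GT1}
for bundle-like metrics. Hladky \cite[Section 4]{Hl1}, \cite[Theorem 2.8]{Hl2}
proved a formula covering both components for the operator $\Delta_\Ho+\mH$. Our
identity \eqref{master}, without its mean curvature terms, is his.

The proof in \cite{BY} builds on that of Hladky. It computes the horizontal
gradient of $|\nabla_\E f|^2$, differentiates again, and reorders the covariant
derivatives of $f$. Each exchange of two derivatives creates torsion terms, which
must then be differentiated, cancelled or collected. Four preliminary lemmas are
used, one of which handles the mean curvature.

A second route is the Weitzenb\"ock formula of Elworthy, Le Jan and Li \cite{ELL},
which has a short proof due to Grong and Thalmaier \cite[Proposition 3.1]{GT2}. It
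involves the rough Laplacian on one-forms of the adjoint connection of Driver
\cite{Dr}, which here need not preserve the metric or the splitting. To reach the
formulas of \cite{BY} from it, one must still expand that operator in terms of
$\nabla$, as in \cite[Lemma 3.3]{GT2}, and compute the contribution of $\mH$.

\subsection{A proof by variation of curves}

Start $n$ curves $\gamma_i$ at a point $x$, with orthonormal horizontal velocities
and with acceleration $-\mH/n$. Then, for every function $\phi$,
\[
\Delta_\Ho\phi(x)=\sum_{i=1}^n(\phi\circ\gamma_i)''(0).
\]
If $x$ and the initial velocities depend on a parameter $s$, commuting a derivative
with $\Delta_\Ho$ amounts to $\partial_s\partial_t^2=\partial_t^2\partial_s$. The
third derivatives of $f$ in the two halves of $\Gamma_2^\E(f)$ then appear as the
same expression, so they cancel with no reordering. It remains to differentiate the
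variation fields twice, a computation that does not involve $f$. The mean curvature
needs no separate treatment, since it is built into the curves. No normal frame,
second connection or Laplacian on forms is used.

The ingredients are classical. For $\mH=0$ our computation of the variation fields
is the derivation of the Jacobi equation with torsion \cite[Chapter VIII]{KN}.
Moving the initial velocities by parallel transport is an infinitesimal form of the
parallel coupling of diffusions, which goes back to the coupling methods of Kendall
\cite{Ke} and Cranston \cite{Cr} and was used on foliations in \cite{Ba}.
Variational derivations of the Riemannian Bochner formula can be found in
\cite[Chapter 14]{Vi} and \cite{Lin}. They follow volumes along curves tangent to
$\nabla f$, whereas here the gradient gives the direction of the variation.

\subsection{Generalized curvature dimension inequalities}

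To pass from the identities to inequalities we complete squares, as in \cite{BY}.
The subsequent estimate becomes shorter if one keeps the vector
$w=\nabla_\Ho f+\nu\nabla_\V f$ in one piece. Every error term in
$\Gamma_2^\Ho+\nu\Gamma_2^\V$ is then bounded by a multiple of
\begin{equation}\label{weight}
\Big(1+\frac1\nu\Big)|w|^2
=\Big(1+\frac1\nu\Big)|\nabla_\Ho f|^2+(\nu+\nu^2)|\nabla_\V f|^2 .
\end{equation}
This accounts for the four powers of $\nu$ in the inequality of Baudoin and Yang.

\subsection{Structure of the paper}

Section 2 describes the connection and the horizontal Laplacian. Section 3 proves
the Bochner formulas, and then the identity for the full gradient and the curvature
dimension inequalities. These are the statements on which the applications in
\cite[Section 4]{BY} rest; we do not revisit those applications. Section 4 records
which hypotheses were used. No result of \cite{BY} is assumed.

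\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item We write $\langle\cdot,\cdot\rangle$ for $g$, $D$ for its Levi-Civita
connection and $\nabla f$ for the Riemannian gradient.
\item $U_\Ho$ and $U_\V$ are the horizontal and vertical components of a vector $U$.
\item The indices $i,j$ run from $1$ to $n$, and matrices carry the
Hilbert--Schmidt inner product.
\end{itemize}

\section{Preliminaries}

\subsection{Setup and assumptions}

Let $(M,g)$ be a Riemannian manifold of dimension $n+m$, $n\ge1$, foliated by
leaves of dimension $m$. We denote by $X_1,\dots,X_n$ and $Z_1,\dots,Z_m$ local
orthonormal frames of $\Ho$ and $\V$. The mean curvature vector is the horizontal
field $\mH=\sum_\ell(D_{Z_\ell}Z_\ell)_\Ho$.

\subsection{The adapted connection}

The following result defines the connection in which the formulas are stated.

\begin{proposition}[{\cite[Section 2]{Hl1}}]
Exactly one metric connection $\nabla$ makes $\Ho$ and $\V$ parallel and has a
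torsion $T$ such that $T(\Ho,\Ho)\subset\V$, $T(\V,\V)\subset\Ho$ and
\begin{equation}\label{sym}
\langle T(Z,X),Y\rangle=\langle T(Z,Y),X\rangle,\qquad
\langle T(X,Z),W\rangle=\langle T(X,W),Z\rangle
\end{equation}
for horizontal $X,Y$ and vertical $Z,W$. For horizontal fields,
$\nabla_XY=(D_XY)_\Ho$.
\end{proposition}

Our conventions are $T(U,V)=\nabla_UV-\nabla_VU-[U,V]$ and
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. Along any smooth map $\gamma(s,t)$
into $M$, these definitions take the usual form
\begin{equation}\label{structure}
\nabla_t\partial_s\gamma=\nabla_s\partial_t\gamma+T(\partial_t\gamma,\partial_s\gamma),
\qquad
\nabla_t\nabla_s=\nabla_s\nabla_t+R(\partial_t\gamma,\partial_s\gamma).
\end{equation}

\subsection{The horizontal Laplacian}

Let $\Hess\phi(U,V)=\langle\nabla_U\nabla\phi,V\rangle=UV\phi-(\nabla_UV)\phi$. For
a horizontal field $Y$,
\[
\operatorname{div}Y=\sum_i\langle D_{X_i}Y,X_i\rangle
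+\sum_\ell\langle D_{Z_\ell}Y,Z_\ell\rangle
=\sum_i\langle\nabla_{X_i}Y,X_i\rangle-\langle Y,\mH\rangle .
\]
Taking $Y=\nabla_\Ho\phi$, we get
\begin{equation}\label{laplacian}
\Delta_\Ho\phi=\sum_i\Hess\phi(X_i,X_i)-\mH\phi .
\end{equation}

\section{Bochner's formulas and curvature dimension inequalities}

We use the tensors of \cite{BY}, with the names slightly shortened:
\begin{align*}
\Ric(U,V)&=\sum_i\langle R(U,X_i)X_i,V\rangle,\\
\delta_\Ho T(U)&=\sum_i(\nabla_{X_i}T)(X_i,U),\\
\tau(U,V)&=\sum_i\langle T(X_i,T(X_i,U)),V\rangle,\\
(T(U),T(V))_\Ho&=\sum_i\langle T(U,X_i),T(V,X_i)\rangle,\\
(J_U,J_U)_\Ho&=\sum_{i,j}\langle T(X_i,X_j),U\rangle^2,\\
\symH(U,V)&=\tfrac12\langle\nabla_U\mH,V\rangle+\tfrac12\langle\nabla_V\mH,U\rangle .
\end{align*}
The combination that the proof produces is
\[
\K(U,V)=\Ric(U,V)-\langle\delta_\Ho T(U),V\rangle-\tau(U,V)
+\langle\nabla_U\mH+T(\mH,U),V\rangle .
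\]
Given $f\in C^\infty(M)$, we write throughout
\[
u=\nabla_\Ho f,\qquad v=\nabla_\V f,\qquad
S_{ij}=\tfrac12\big(\Hess f(X_i,X_j)+\Hess f(X_j,X_i)\big).
\]

\subsection{The horizontal and vertical formulas}

Formulas \eqref{horizontal} and \eqref{vertical} below are
\cite[Theorem 3.1]{BY}.

\begin{theorem}\label{Bochner}
Let $f\in C^\infty(M)$, $\E\in\{\Ho,\V\}$ and $w=\nabla_\E f$. Then
\begin{equation}\label{master}
\Gamma_2^\E(f)=\sum_i|\nabla_{X_i}w|^2
+2\sum_i\langle\nabla_{X_i}\nabla f,T(w,X_i)\rangle+\K(w,\nabla f).
\end{equation}
Explicitly,
\begin{align}
\Gamma_2^\Ho(f)={}&|S|^2+\tfrac14(J_v,J_v)_\Ho
+2\sum_i\langle\nabla_{X_i}v,T(u,X_i)\rangle\notag\\
&+\Ric(u,u)-\langle\delta_\Ho T(u),v\rangle-\tau(u,u)-(T(u),T(v))_\Ho\notag\\
&+\symH(u,u)+\langle T(\mH,u),\nabla f\rangle,\label{horizontal}\\[6pt]
\Gamma_2^\V(f)={}&\sum_i|\nabla_{X_i}v|^2
+2\sum_i\langle\nabla_{X_i}\nabla f,T(v,X_i)\rangle\notag\\
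&+\Ric(v,u)-\langle\delta_\Ho T(v),\nabla f\rangle-\tau(v,u)
-\sum_i|T(v,X_i)_\V|^2\notag\\
&+2\symH(u,v)+\langle T(\mH,v),\nabla f\rangle.\label{vertical}
\end{align}
\end{theorem}

\begin{proof}
\emph{The curves.} Fix $x\in M$ and a curve $\sigma$ with $\sigma(0)=x$ and
$\dot\sigma(0)=w(x)$. Parallel transport of the vectors $X_i(x)$ along $\sigma$
gives an orthonormal basis $e_i(s)$ of $\Ho_{\sigma(s)}$. For $(s,t)$ near $(0,0)$,
define smooth maps $\gamma_i(s,t)$ by the ordinary differential equation
\[
\nabla_t\partial_t\gamma_i=-\tfrac1n\mH(\gamma_i),\qquad
\gamma_i(s,0)=\sigma(s),\qquad \partial_t\gamma_i(s,0)=e_i(s).
\]
For every smooth $\phi$ we have
$\partial_t^2(\phi\circ\gamma_i)=\Hess\phi(\partial_t\gamma_i,\partial_t\gamma_i)
-\frac1n\mH\phi$, so by \eqref{laplacian}
\begin{equation}\label{curves}
\Delta_\Ho\phi(\sigma(s))=\sum_i\partial_t^2(\phi\circ\gamma_i)(s,0).
\end{equation}

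Put $Y_i(t)=\partial_s\gamma_i(0,t)$ and $q_i(t)=\nabla f(\gamma_i(0,t))$, and let
primes denote covariant $t$-derivatives at $t=0$. Thus $Y_i(0)=w$ and
$q_i'=\nabla_{X_i}\nabla f$. First apply \eqref{curves} to
$\phi=\frac12|\nabla_\E f|^2$, using that $\E$ is parallel. Then apply it to
$\phi=f$ and differentiate at $s=0$, using
$\partial_s\partial_t^2=\partial_t^2\partial_s$. This gives, at $x$,
\begin{align*}
\tfrac12\Delta_\Ho|\nabla_\E f|^2
&=\sum_i\big(\langle q_i'',w\rangle+|\nabla_{X_i}w|^2\big),\\
\langle w,\nabla\Delta_\Ho f\rangle=\sum_i\langle q_i,Y_i\rangle''
&=\sum_i\big(\langle q_i'',w\rangle+2\langle q_i',Y_i'\rangle
+\langle\nabla f,Y_i''\rangle\big).
\end{align*}
Subtracting, we obtain
\begin{equation}\label{difference}
\Gamma_2^\E(f)=\sum_i\big(|\nabla_{X_i}w|^2
-2\langle\nabla_{X_i}\nabla f,Y_i'\rangle-\langle\nabla f,Y_i''\rangle\big).
\end{equation}

\emph{The variation fields.} By \eqref{structure},
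$\nabla_tY_i=\nabla_s\partial_t\gamma_i+T(\partial_t\gamma_i,Y_i)$. Since $e_i$ is
parallel, $Y_i'=T(X_i,w)$. Differentiate once more in $t$, applying
\eqref{structure} to the first summand and the Leibniz rule to the second:
\[
Y_i''=\underbrace{-\tfrac1n\nabla_w\mH+R(X_i,w)X_i}_{\nabla_t\nabla_s\partial_t\gamma_i}
+\underbrace{(\nabla_{X_i}T)(X_i,w)-\tfrac1nT(\mH,w)+T(X_i,T(X_i,w))}
_{\nabla_t(T(\partial_t\gamma_i,Y_i))}.
\]
Hence $\sum_i\langle Y_i'',\nabla f\rangle=-\K(w,\nabla f)$, and
\eqref{difference} becomes \eqref{master}.

\emph{The explicit forms.} It remains to split the terms of \eqref{master} into
components. The skew-symmetric part of $\Hess f$ is
$-\frac12\langle T(\cdot,\cdot),\nabla f\rangle$, so
\begin{equation}\label{hessian}
\langle\nabla_{X_i}u,X_j\rangle=S_{ij}-\tfrac12\langle T(X_i,X_j),v\rangle,
\qquad \sum_i|\nabla_{X_i}u|^2=|S|^2+\tfrac14(J_v,J_v)_\Ho .
\end{equation}
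The splitting is parallel and $T(\Ho,\Ho)\subset\V$. Therefore $T(u,X_i)$ and
$\delta_\Ho T(u)$ are vertical, while $R(U,X_i)X_i$ and $\nabla_U\mH$ are
horizontal for every $U$. In particular $\Ric(w,\nabla f)=\Ric(w,u)$ and
\begin{equation}\label{mean}
\langle\nabla_u\mH,\nabla f\rangle=\symH(u,u),\qquad
\langle\nabla_v\mH,\nabla f\rangle=2\symH(u,v).
\end{equation}
Finally, the matrix $A(U)_{ij}=\langle T(U,X_i),X_j\rangle$ depends only on $U_\V$
and is symmetric by \eqref{sym}. Thus $\sum_{i,j}A(U)_{ij}T(X_i,X_j)=0$, which
means that only the vertical part of $T(X_i,U)$ contributes to $\tau(U,\cdot)$. The
second symmetry in \eqref{sym} then gives
\begin{equation}\label{tau}
\tau(U,v)=\sum_i\langle T(U,X_i)_\V,T(v,X_i)_\V\rangle .
\end{equation}
This equals $(T(u),T(v))_\Ho$ for $U=u$, and $\sum_i|T(v,X_i)_\V|^2$ for $U=v$.
With these substitutions, \eqref{master} reads \eqref{horizontal} for $w=u$ and
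\eqref{vertical} for $w=v$.
\end{proof}

\subsection{The formula for the full gradient}

From now on $\nu>0$ and $w=u+\nu v$. We keep the symmetric matrix $A$ of the last
proof, and define a quadratic form in $\nabla f$ by
\[
\mathfrak R_\nu(\nabla f)=\tfrac14(J_v,J_v)_\Ho+\K(w,\nabla f)
-\sum_i\Big(|T(w,X_i)_\Ho|^2+\frac1\nu|T(w,X_i)_\V|^2\Big).
\]

\begin{corollary}\label{full}
For every $f\in C^\infty(M)$ and $\nu>0$,
\[
\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)=|S+A(w)|^2
+\frac1\nu\sum_i|\nu\nabla_{X_i}v+T(w,X_i)_\V|^2+\mathfrak R_\nu(\nabla f).
\]
\end{corollary}

\begin{proof}
The last two terms of \eqref{master} are linear in $w$. By \eqref{hessian} and the
symmetry of $A(w)$, the left side is therefore
\begin{multline*}
|S|^2+2\langle S,A(w)\rangle
+\sum_i\big(\nu|\nabla_{X_i}v|^2+2\langle\nabla_{X_i}v,T(w,X_i)_\V\rangle\big)\\
+\tfrac14(J_v,J_v)_\Ho+\K(w,\nabla f).
\end{multline*}
Complete the two squares and note that $|A(w)|^2=\sum_i|T(w,X_i)_\Ho|^2$.
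\end{proof}

\begin{remark}\label{same}
The case $\nu=1$ is \cite[Corollary 3.6]{BY}. Indeed, with $q=\nabla f$, the
definition of the tensor $\mathfrak R$ given there reads in our notation
\[
\mathfrak R(q,q)=\mathfrak R_1(q)+\tau(q,v)+|A(v)|^2-(T(q),T(v))_\Ho .
\]
The last three terms add up to zero, by \eqref{tau} and $A(q)=A(v)$.
\end{remark}

\subsection{Curvature dimension inequalities}

As in \cite{BY}, let $\beta(U)=\langle\mH,U\rangle+\operatorname{tr}A(U)$.

\begin{proposition}\label{CD}
For every $f\in C^\infty(M)$, $\nu>0$ and $N\in(n,\infty]$,
\begin{align*}
\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)
&\ge\frac1n\big(\Delta_\Ho f+\beta(w)\big)^2+\mathfrak R_\nu(\nabla f)\\
&\ge\frac1N(\Delta_\Ho f)^2+\mathfrak R_\nu(\nabla f)-\frac{\beta(w)^2}{N-n}.
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{laplacian}, the $n\times n$ matrix $S+A(w)$ in Corollary \ref{full} has
trace $\Delta_\Ho f+\beta(w)$. Both lines now follow from the Cauchy--Schwarz
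inequality, the second in the form
$\frac{a^2}N\le\frac{(a+b)^2}n+\frac{b^2}{N-n}$.
\end{proof}

Take $\nu=1$ and $N=n(1+\lambda)/\lambda$, with $N=\infty$ if $\lambda=0$. By Remark
\ref{same}, the bound $\mathfrak R(U,U)-\frac\lambda n\beta(U)^2\ge K|U|^2$ for all
$U$ then implies
\[
\Gamma_2^\Ho(f)+\Gamma_2^\V(f)\ge\frac{\lambda}{n(1+\lambda)}(\Delta_\Ho f)^2
+K|\nabla f|^2 ,
\]
which is \cite[Proposition 3.8]{BY}.

The next theorem contains \cite[Theorem 3.10]{BY}. In its hypothesis, the norm of a
tensor is the supremum over unit vectors. This is at most the Hilbert--Schmidt
norm, so the theorem holds with that norm as well.

\begin{theorem}\label{general}
Suppose that $|T|$, $|\delta_\Ho T|$, $|\mH|$, $|\symH|$ and $|\Ric|$ are bounded
by a constant $C$. Let $N>n$, and set $\rho_2=0$ and
\[
-\rho_1=\kappa=\rho_3=\rho_4=c:=4C+(2n+1)C^2+\frac{(n+1)^2C^2}{N-n}.
\]
Then, for every $f\in C^\infty(M)$ and $\nu>0$,
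\begin{multline*}
\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)\ge\frac1N(\Delta_\Ho f)^2
+\Big(\rho_1-\frac\kappa\nu\Big)|\nabla_\Ho f|^2\\
+(\rho_2-\rho_3\nu-\rho_4\nu^2)|\nabla_\V f|^2 .
\end{multline*}
If in addition there is $K>0$ such that
$\sum_{i,j}\langle[X_i,X_j],Z\rangle^2\ge K|Z|^2$ for all vertical $Z$, the same
inequality holds with $\rho_2=K/4$.
\end{theorem}

\begin{proof}
By \eqref{mean}, $\langle\nabla_w\mH,\nabla f\rangle=\symH(u,u+2\nu v)$, which is at
most $2C|w||\nabla f|$ in absolute value. The other four terms of $\K$ are bounded
directly by the hypothesis, and we get
\begin{gather*}
|\K(w,\nabla f)|\le\big(4C+(n+1)C^2\big)|w||\nabla f|,\\
\sum_i|T(w,X_i)|^2\le nC^2|w|^2,\qquad |\beta(w)|\le(n+1)C|w| .
\end{gather*}
Since $|\nabla f|\le|u|+|v|\le(1+\frac1\nu)|w|$, Proposition \ref{CD} yields
\[
\Gamma_2^\Ho(f)+\nu\Gamma_2^\V(f)\ge\frac1N(\Delta_\Ho f)^2
+\frac14(J_v,J_v)_\Ho-c\Big(1+\frac1\nu\Big)|w|^2 .
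\]
As $T(X_i,X_j)=-[X_i,X_j]_\V$, we have
$(J_v,J_v)_\Ho=\sum_{i,j}\langle[X_i,X_j],v\rangle^2$. Both assertions now follow
from \eqref{weight}.
\end{proof}

\section{Beyond foliations}

All the arguments are local. They use neither completeness, nor the bracket
generating condition, nor the integrability of $\V$. The results of Section 3
therefore hold for every orthogonal splitting of $TM$, in agreement with
\cite[Section 5]{BY}.

The proof of \eqref{master} uses still less, since the symmetries of $T$ and the
horizontality of $\mH$ entered only afterwards. That identity holds for any metric
connection, any two parallel subbundles $\Ho$ and $\E$, and any vector field $\mH$,
provided that \eqref{laplacian} is taken as the definition of the operator.

\end{document}
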